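\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Cohomology of resonant states by regularization]{Cohomology of Pollicott-Ruelle resonant states by regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dang and Rivi\`ere: the Pollicott--Ruelle resonant states at zero of an Anosov or Morse--Smale flow compute the twisted De Rham cohomology. We approximate closed resonant states by closed smooth forms, and we conclude from the fact that the spectral projector has finite rank. Neither Hodge theory nor De Rham's theorem on currents is used.
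\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth, compact, oriented manifold without boundary, of dimension $n\geq 1$. It has been known since Thom and Smale~\cite{Th49, Sm60} that the homology of $M$ can be studied through the unstable manifolds of a gradient flow. Laudenbach~\cite{Lau92} and Harvey--Lawson~\cite{HaLa01} showed that these manifolds span a finite dimensional complex of currents with the same cohomology as the De Rham complex. Dang and Rivi\`ere recognized this complex as the kernel of the Lie derivative on an anisotropic Sobolev space~\cite{DaRi19}. They then proved that, for Anosov and Morse--Smale flows, the generalized kernel computes the cohomology of any flat bundle~\cite[Th.~2.1]{DaRi20b}. This theorem was extended to Axiom A flows by Meddane~\cite{Me21}, and it is now a basic tool in the study of dynamical torsion~\cite{ChDa24, BiSh24, BeLa26}.

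The delicate half of the theorem says that every resonant cohomology class is the projection of a smooth one. In~\cite{DaRi20b, Me21}, a closed resonant state is written as a smooth form plus a coboundary, and elliptic theory provides a primitive regular enough for the spectral projector to act on it. Our observation is that no primitive is needed. The projections of closed smooth forms make up a finite dimensional space, which is therefore closed, and so it is enough to \emph{approximate} the state by closed smooth forms. An explicit mollifier does this, and the same mollifier gives the other half of the theorem.

\section{Statement of the main result}

\subsection{Dynamical framework}

Let $\cE\rightarrow M$ be a smooth complex vector bundle with a flat connection $\nabla$, not necessarily unitary. We write $\Omega^k$ and $\cD^{\prime k}$ for the smooth forms and the currents of degree $k$ with values in $\cE$, and $d$ for the twisted differential $d^{\nabla}$. The closed elements of $\Omega^k$ form a space $Z^k$, and $\mathbf{H}^k(M,\cE)=Z^k/d\Omega^{k-1}$.

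Given a smooth vector field $X$, set $\cL_X=d\iota_X+\iota_Xd$. The group $e^{t\cL_X}$ acts on $\Omega^k$ by pull--back under the flow of $X$, the fibers of $\cE$ being identified by parallel transport along the orbits. It commutes with $d$. Differentiating in $t$, we get the usual homotopy formula
\begin{equation}\label{e:cartan}
\forall\omega\in Z^k,\quad e^{t\cL_X}\omega-\omega=d\int_0^t\iota_Xe^{s\cL_X}\omega\,ds.
\end{equation}

\subsection{Pollicott-Ruelle resonances}

Fix a smooth vector field $V$. For $\psi\in\Omega^k$ and $\operatorname{Re}(z)$ large, the integral
\begin{equation}\label{e:laplace}
R(z)\psi:=\int_0^{+\infty}e^{-zt}e^{-t\cL_V}\psi\,dt
\end{equation}
converges uniformly on $M$. If $V$ is Anosov, or Morse--Smale and $\cC^1$-linearizable (see appendix~\ref{a:flows}), then $R(z):\Omega^k\rightarrow\cD^{\prime k}$ continues meromorphically in $z$. Its poles are the \emph{Pollicott-Ruelle resonances}. We denote its residue at $z=0$ by $\pi_0$, and we set
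$$C^k:=\pi_0(\Omega^k)\subset\cD^{\prime k}.$$
This is the space of \emph{resonant states} at zero, written $C^k_{V,\nabla}(0)$ in~\cite{DaRi20b}.

\subsection{Cohomology of the resonant states}

We prove the following statement.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{theo}[Dang--Rivi\`ere]\label{t:main}
Let $(\cE,\nabla)$ be a flat complex vector bundle over $M$, and let $V$ be Anosov, or Morse--Smale and $\cC^1$-linearizable. Then $(C^{\bullet},d)$ is a complex and, for every $0\leq k\leq n$, the map $\pi_0$ induces an isomorphism
$$\mathbf{H}^k(M,\cE)\longrightarrow\mathbf{H}^k(C^{\bullet},d).$$
\end{theo}
\end{minipage}}
\medskip

Like the earlier proofs, ours starts from the spectral theory which defines $\pi_0$, recalled in section~\ref{s:spectral}. From there, the proof in~\cite[Sect.~4]{DaRi20b} uses four ingredients:
\begin{itemize}
\item a parametrix and elliptic regularity for the Hodge Laplacian, which give De Rham's theorem with anisotropic control of the primitive, as in~\cite[Lemma~2.1]{DyZw17};
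\item a scale of spaces whose order shifts with the degree, so that $d$ acts on it;
\item the inverse of $\cL_V$ on $\operatorname{Ker}\pi_0$, which gives a chain homotopy on this scale;
\item the independence of the resonant states from the choice of the space.
\end{itemize}
None of these appears below. We work with one space in each degree, we assume no relation between these spaces, and the only estimate to be proved is an integration by parts.

Several of our tools are classical. Smoothing currents by an average over diffeomorphisms is De Rham's idea~\cite[Ch.~III, \S15]{dRh84}, and Lemma~\ref{l:mollifier} is a variant of his construction. Mollifiers were treated as families of pseudodifferential operators by Dyatlov and Zworski in order to compute flat traces~\cite[\S2.4]{DyZw16}; theirs are not designed to commute with $d$. Identity~\eqref{e:homotopy} is the special case, for closed smooth forms, of the homotopy equations of~\cite{HaLa01, DaRi20b}. What we add is the density argument of paragraph~\ref{ss:proof}, which lets these tools replace the four ingredients above.

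\subsection{Conventions}

Spaces of degree $-1$ or $n+1$ are zero, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. We denote by $S^0$ the matrix valued symbols on $\IR^n\times\IR^n$ such that $|\partial_x^{\alpha}\partial_{\xi}^{\beta}b|\leq C_{\alpha\beta}\la\xi\ra^{-|\beta|}$ for all $\alpha,\beta$, and we set
$$\Op(b)f(x)=(2\pi)^{-n}\int_{\IR^n}e^{ix\cdot\xi}\,b(x,\xi)\widehat{f}(\xi)\,d\xi.$$

\section{Spectral background}\label{s:spectral}

This section collects the results that we quote. They are analytic, and none of them involves the differential $d$.

\subsection{Anisotropic Sobolev spaces}

A Sobolev space of variable order is a Hilbert space $\cH^k=A^{-1}L^2(M,\Lambda^kT^*M\otimes\cE)$, where $A$ is an invertible elliptic pseudodifferential operator whose order is a function $m(x,\xi)$. The calculus of such operators~\cite[App.~A]{FaRoSj08} gives two properties, valid for any order function.
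\begin{itemize}
\item[(H1)] The inclusions $\Omega^k\subset\cH^k\subset\cD^{\prime k}$ are continuous, and $\Omega^k$ is dense in $\cH^k$.
\item[(H2)] Let $U$ be a chart over which $\cE$ is trivial, $K\subset U$ a compact set and $\chi\in\cC^{\infty}_c(U)$. If $b$ runs over a bounded set of symbols in $S^0$ supported in $K\times\IR^n$, then the operators $\Op(b)\chi$ are uniformly bounded on $\cH^k$.
\end{itemize}
Property (H2) holds because $A\Op(b)\chi A^{-1}$ has order $m+0-m=0$ and is thus bounded on $L^2$. The uniformity in $b$ then follows from the closed graph theorem.

\subsection{The resolvent}

The meromorphic continuation of~\eqref{e:laplace} comes from the next result. For Anosov flows, it is due to Faure and Sj\"ostrand~\cite[Th.~1.4]{FaSj11}; see~\cite[Sect.~3]{DyZw16} for forms and~\cite[Sect.~5]{BiSh24} for flat bundles. For Morse--Smale flows, it is proved in~\cite[Sect.~9]{DaRi20a}.

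\begin{theo}\label{t:resolvent}
Let $V$ be as in Theorem~\ref{t:main}. There exist $\delta>0$ and, for each $k$, a Sobolev space of variable order $\cH^k$ such that $R(z)$ extends to a meromorphic family of bounded operators on $\cH^k$ for $\operatorname{Re}(z)>-\delta$. Its residue $\pi_0$ at $z=0$ is a projector of finite rank, possibly zero.
\end{theo}

In particular, $C^k$ is a finite dimensional subspace of $\cH^k$, and $\pi_0u=u$ for $u\in C^k$.

\section{Regularization and proof of the main result}

\subsection{A mollifier which commutes with $d$}

Choose smooth vector fields $X_1,\ldots,X_D$ which span $T_xM$ at every point $x$, and write $X_v=\sum_jv_jX_j$ for $v\in\IR^D$. Fix $\rho\in\cC_c^{\infty}(\IR^D)$ supported in the unit ball, with $\int\rho=1$. For a smooth form $\psi$, we define
$$\boxed{T_{\eps}\psi:=\int_{\IR^D}\rho(v)\,e^{\eps\cL_{X_v}}\psi\,dv.}$$

\begin{lemm}\label{l:mollifier}
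For small $\eps>0$, $T_{\eps}$ extends to a continuous map $\cD^{\prime k}\rightarrow\Omega^k$. Moreover,
\begin{itemize}
\item[(a)] $dT_{\eps}=T_{\eps}d$ on currents;
\item[(b)] $T_{\eps}\omega-\omega\in d\Omega^{k-1}$ for every $\omega\in Z^k$;
\item[(c)] $T_{\eps}u\rightarrow u$ in $\cH^k$ as $\eps\rightarrow0$, for every $u\in\cH^k$.
\end{itemize}
\end{lemm}

\begin{proof}
On smooth forms, $T_{\eps}$ commutes with $d$ and $T_{\eps}\psi\rightarrow\psi$ in $\cC^{\infty}$. Averaging~\eqref{e:cartan} over $v$ gives (b). It remains to show that $T_{\eps}$ is a smoothing operator, bounded on $\cH^k$ uniformly in $\eps$. Indeed, (a) and (c) then follow from the density of $\Omega^k$ in $\cD^{\prime k}$ and in $\cH^k$.

By a partition of unity, it suffices to treat $T_{\eps}\chi$, with $\chi\in\cC^{\infty}_c(U)$ and $U$ as in (H2). Let $K\subset U$ be a compact neighborhood of the support of $\chi$. For $x\in K$, $|v|\leq1$ and $\eps$ small, write the time $\eps$ flow of $X_v$ as $x\mapsto x+\eps\phi(x,v,\eps)$. The function $\phi$ is smooth up to $\eps=0$, and $\phi(x,v,0)=X_v(x)$. For $f=\chi\psi$, we have
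$$e^{\eps\cL_{X_v}}f(x)=B(x,v,\eps)\,f\big(x+\eps\phi(x,v,\eps)\big),$$
where the matrix $B$ is smooth up to $\eps=0$ and has been cut off so as to vanish for $x\notin K$. By Fourier inversion, $T_{\eps}\chi=\Op(b_{\eps})\chi$, where
$$b_{\eps}(x,\xi)=a_{\eps}(x,\eps\xi),\qquad a_{\eps}(x,\eta)=\int_{\IR^D}e^{i\eta\cdot\phi(x,v,\eps)}B(x,v,\eps)\rho(v)\,dv.$$
At $\eps=0$, the gradient of the phase in $v$ is $(\eta\cdot X_j(x))_{1\leq j\leq D}$. As the $X_j$ span the tangent space, there is $c>0$ such that $|\partial_v(\eta\cdot\phi)|\geq c|\eta|$ for $x\in K$, $|v|\leq 1$ and all small $\eps$. Each integration by parts in $v$ therefore gains a factor $|\eta|^{-1}$, while a derivative in $(x,\eta)$ costs at most a factor $\la\eta\ra$. Hence, uniformly for small $\eps$,
$$\forall\alpha,\beta,p,\quad|\partial_x^{\alpha}\partial_{\eta}^{\beta}a_{\eps}(x,\eta)|\leq C_{\alpha\beta p}\la\eta\ra^{-p}.$$
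For fixed $\eps>0$, this says that $b_{\eps}$ has order $-\infty$, so $T_{\eps}\chi$ is smoothing. Taking $p=|\beta|$ and using $\la\eps\xi\ra\geq\eps\la\xi\ra$, we also get
$$|\partial_x^{\alpha}\partial_{\xi}^{\beta}b_{\eps}(x,\xi)|\leq C_{\alpha\beta}\,\eps^{|\beta|}\la\eps\xi\ra^{-|\beta|}\leq C_{\alpha\beta}\la\xi\ra^{-|\beta|}.$$
Thus $(b_{\eps})$ is bounded in $S^0$, and (H2) gives the uniform bound.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof}

For a smooth form $\psi$, formula~\eqref{e:laplace} gives the equalities of currents
$$dR(z)\psi=R(z)d\psi\quad\text{and}\quad(z+\cL_V)R(z)\psi=\psi,$$
which persist under meromorphic continuation. The residue of the first one at $z=0$ is $d\pi_0\psi=\pi_0d\psi$. So $C^{\bullet}$ is a complex and $\pi_0:\Omega^{\bullet}\rightarrow C^{\bullet}$ is a chain map.

\medskip
\noindent\textbf{Injectivity.} For $\omega\in Z^k$, the two equalities give $\omega=zR(z)\omega+d\iota_VR(z)\omega$. Let $R_0$ be the constant term in the Laurent expansion of $R(z)$ at $z=0$. Comparing constant terms, we find
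\begin{equation}\label{e:homotopy}
\omega=\pi_0\omega+d\,\iota_VR_0\omega.
\end{equation}
If $\pi_0\omega\in dC^{k-1}$, then $\omega=dw$ for some current $w$. By (a), $T_{\eps}\omega=dT_{\eps}w$ lies in $d\Omega^{k-1}$. By (b), so does $\omega$.

\medskip
\noindent\textbf{Surjectivity.} Let $u\in C^k$ be closed. By (a), $T_{\eps}u\in Z^k$. By (c) and the continuity of $\pi_0$,
$$\pi_0T_{\eps}u\longrightarrow\pi_0u=u\quad\text{in }\cH^k.$$
Thus $u$ lies in the closure of $\pi_0(Z^k)$. This space is finite dimensional, hence closed, and so $u=\pi_0\omega$ for some $\omega\in Z^k$.\qed

\begin{rema}
Applying $T_{\eps}$ to~\eqref{e:homotopy} shows that the inverse isomorphism is induced by $T_{\eps}:C^{\bullet}\rightarrow\Omega^{\bullet}$, for any small $\eps>0$.
\end{rema}

\begin{rema}
The dynamics enters only through Theorem~\ref{t:resolvent}. The proof therefore applies to every vector field for which that statement holds, such as the microlocally tame ones of~\cite{DaRi20b} and, for the trivial bundle, the Axiom A vector fields of~\cite{Me21}.
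\end{rema}

\subsection{Morse type inequalities}

Set $b_j(M,\cE)=\dim\mathbf{H}^j(M,\cE)$. We recover the spectral Morse inequalities of~\cite{DaRi20b}.

\begin{coro}
Under the assumptions of Theorem~\ref{t:main}, for every $0\leq k\leq n$,
$$\sum_{j=0}^k(-1)^{k-j}\dim C^j\geq\sum_{j=0}^k(-1)^{k-j}b_j(M,\cE),$$
with equality for $k=n$.
\end{coro}

\begin{proof}
Let $r_j$ be the rank of $d$ on $C^j$. The theorem gives $\dim C^j=b_j(M,\cE)+r_j+r_{j-1}$. The two sides thus differ by $r_k\geq0$, and $r_n=0$.
\end{proof}

\appendix

\section{The two classes of flows}\label{a:flows}

Let $\varphi^t$ be the flow of $V$. It is \textbf{Anosov} if $V$ does not vanish and there is a continuous invariant splitting $TM=\IR V\oplus E_s\oplus E_u$ such that $d\varphi^t|_{E_s}$ and $d\varphi^{-t}|_{E_u}$ decay exponentially, uniformly on $M$, as $t\rightarrow+\infty$.

It is \textbf{Morse--Smale} if its nonwandering set consists of finitely many hyperbolic fixed points and closed orbits, whose stable and unstable manifolds meet transversally. Such a flow is \textbf{$\cC^1$-linearizable} if a $\cC^1$ change of coordinates turns $V$ into $Lx\cdot\partial_x$ near each fixed point and into $L(\theta)x\cdot\partial_x+\partial_{\theta}$ near each closed orbit. Here $L$ is a constant matrix and $L(\theta)$ a periodic one. We refer to~\cite[Sect.~3]{DaRi20a} for details.

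\begin{thebibliography}{99}
\bibitem{BeLa26} S.~Becker, B.~Lawton, \emph{Counterexamples to the ordinary Fried conjecture near hyperbolic metrics}, Preprint arXiv:2610.22281 (2026)
\bibitem{BiSh24} J.-M.~Bismut, S.~Shen, \emph{Anosov vector fields and Fried sections}, arXiv:2405.14583 (2024)
\bibitem{ChDa24} Y.~Chaubet, N.V.~Dang, \emph{Dynamical torsion for contact Anosov flows}, Anal. PDE 17 (2024)
\bibitem{DaRi19} N.V.~Dang, G.~Rivi\`ere, \emph{Spectral analysis of Morse-Smale gradient flows}, Ann. Sci. ENS 52 (2019), arXiv:1605.05516
\bibitem{DaRi20a} N.V.~Dang, G.~Rivi\`ere, \emph{Spectral analysis of Morse-Smale flows I: construction of the anisotropic spaces}, J. Inst. Math. Jussieu 19 (2020), arXiv:1703.08040
\bibitem{DaRi20b} N.V.~Dang, G.~Rivi\`ere, \emph{Topology of Pollicott-Ruelle resonant states}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 827--871, arXiv:1703.08037
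\bibitem{DyZw16} S.~Dyatlov, M.~Zworski, \emph{Dynamical zeta functions for Anosov flows via microlocal analysis}, Ann. Sci. ENS 49 (2016), 543--577
\bibitem{DyZw17} S.~Dyatlov, M.~Zworski, \emph{Ruelle zeta function at zero for surfaces}, Invent. Math. 210 (2017), 211--229
\bibitem{FaRoSj08} F.~Faure, N.~Roy, J.~Sj\"ostrand, \emph{Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J. 1 (2008), 35--81
\bibitem{FaSj11} F.~Faure, J.~Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. 308 (2011), 325--364
\bibitem{HaLa01} F.R.~Harvey, H.B.~Lawson, \emph{Finite volume flows and Morse theory}, Ann. of Math. 153 (2001), 1--25
\bibitem{Lau92} F.~Laudenbach, \emph{On the Thom-Smale complex}, appendix to J.-M.~Bismut, W.~Zhang, Ast\'erisque 205 (1992)
\bibitem{Me21} A.~Meddane, \emph{A Morse complex for Axiom A flows}, arXiv:2107.08875 (2021)
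\bibitem{dRh84} G.~de Rham, \emph{Differentiable manifolds: forms, currents, harmonic forms}, Springer (1984)
\bibitem{Sm60} S.~Smale, \emph{Morse inequalities for a dynamical system}, Bull. Amer. Math. Soc. 66 (1960), 43--49
\bibitem{Th49} R.~Thom, \emph{Sur une partition en cellules associ\'ee \`a une fonction sur une vari\'et\'e}, C. R. Acad. Sci. Paris 228 (1949), 973--975
\end{thebibliography}

\end{document}
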